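# Axiomatizing Regular Expressions with Lookahead, Lookbehind, and Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the substitution-closed equivalence of *regular expressions with lookahead* (REwLA), that is, their equational theory on finite linear orders. Nakamura axiomatized it through a propositional dynamic logic (PDL) with two auxiliary operators, which restrict a relation to the identity and to its complement. We consider every combination of lookbehind, intersection, and this pair of restrictions. The resulting theory has a finite quasi-equational axiomatization if and only if it does not have intersection without the restrictions. In particular, pure PDL with Grzegorczyk's axiom is complete on finite linear orders. With intersection, the theory is 2ExpTime-complete. Moreover, none of the theories has a finite equational basis, and with intersection there is no finite Hilbert system whose only rules are modus ponens and necessitation.

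## 1 Introduction

Kleene algebra [14] proves all valid equations between regular expressions from finitely many equations and implications. Regex engines offer further operators, among them lookahead, lookbehind [18], and intersection [21]. A rewriting law for these operators can be reused if it survives the substitution of expressions for letters. The laws with this property are the equations valid for relations on finite linear orders [19].

Nakamura [19] gave a complete Hilbert system for PDL on finite linear orders, extended with the restrictions of a program to the identity and to its complement. The second restriction makes programs well-founded, so that Löb's axiom applies. That paper leaves four problems:

1. Find a direct (quasi-)equational axiomatization.
2. Add lookbehind, and anchors.
3. Extend completeness and decidability to full intersection.
4. Axiomatize pure PDL, without the restrictions.

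### Contributions

Our main theorem (Thm. 3.1) covers all eight extensions of REwLA by lookbehind, intersection, and the restrictions. For six of them we give a finite quasi-equational axiomatization that uses only their own operators. These include pure REwLA and the language with all the operators. The other two, which have intersection but lack the restrictions, have no such axiomatization. Thus the auxiliary operators of [19] are unnecessary without intersection and indispensable with it.

Consequently, the Grzegorczyk formula, whose validity is noted in [19], suffices to axiomatize pure PDL (Thm. 3.2). With intersection, validity is 2ExpTime-complete (Thm. 7.1). We also show that the form of our systems cannot be simplified (Thm. 3.3), and that lookbehind together with an anchor has no finite axiomatization (Prop. 8.2).

On unrestricted relations, algebraic completeness for tests and antidomain is due to Hollenberg [12] and Sedlár [20]. Completeness for identity-free Kleene lattices is due to Doumane and Pous [8]. We separate the identity part of a term as in Brunet [2] and Nakamura [19]. We use the atoms of Kozen and Parikh [15], ordered as in [1,19]. The main additional step is to extract series-parallel graphs from an abstract algebra and assemble them into a *finite acyclic* model that respects both lookahead and lookbehind. The completeness theorems of [8,19] are not used.

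### Organization

§2 fixes the definitions, and §3 states the axioms and the main results. §4 introduces identity-free terms. We prove completeness with the restrictions in §5 and without them in §6. §7 treats complexity, §8 proves the negative results, and §9 concludes.

## 2 Preliminaries

### 2.1 REwLA and Its Extensions

The terms of REwLA are given by the following grammar, where $a$ ranges over variables:
$$t,s ::= a\mid 0\mid 1\mid t+s\mid ts\mid t^+\mid t^{\mathtt a}.$$
For $S\subseteq\{\mathsf B,\mathsf R,\mathsf I\}$, the language REwLA($S$) adds the corresponding operators:

- $\mathsf B$: negative lookbehind $t^{\mathtt r}$;
- $\mathsf R$: the restrictions $t^=$ and $t^<$;
- $\mathsf I$: intersection $t\cap s$.

Thus REwLA($\{\mathsf R\}$) is the language REwLA+ of [19]. We put $t^*=1+t^+$, $t^{\mathtt d}=(t^{\mathtt a})^{\mathtt a}$, and $t^\rho=(t^{\mathtt r})^{\mathtt r}$. We write $t\le s$ for $t+s=s$, and $|t|$ for the size of $t$.

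### 2.2 Relational Semantics

For a finite non-empty linear order $(X,\le)$, let $\mathrm{Rel}(X)$ be the algebra of all subsets of $\le$. The regular operators and $\cap$ have their usual relational meaning, and
$$x^{\mathtt a}=\{(v,v)\mid \neg\exists w.\ (v,w)\in x\},\qquad x^{\mathtt r}=\{(v,v)\mid \neg\exists u.\ (u,v)\in x\},$$
$$x^==x\cap 1,\qquad x^<=x\setminus 1.$$
An equation or quasi-equation is *valid* if it holds in every $\mathrm{Rel}(X)$.

Validity of equations coincides with substitution-closed match-language equivalence [19, §2.3]. The proof there defines every subset of $\le$ on a unary string by a REwLA term, so it applies to every $S$.

### 2.3 PDL

The formulas of PDL($S$) are $\varphi::=p\mid\mathtt F\mid\varphi\to\psi\mid[t]\varphi$. Its terms are those of REwLA($S$) together with tests $\varphi?$. Here $0$, $1$, and $t^{\mathtt a}$ abbreviate $\mathtt F?$, $\mathtt T?$, and $([t]\mathtt F)?$, so PDL($\emptyset$) is ordinary PDL [11].

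Using a fresh variable $a_p$ for each $p$, translate formulas into terms by
$$\mathrm{Tr}(p)=a_p^{\mathtt d},\qquad \mathrm{Tr}(\mathtt F)=0,\qquad \mathrm{Tr}(\varphi\to\psi)=\mathrm{Tr}(\varphi)^{\mathtt a}+\mathrm{Tr}(\psi),$$
$$\mathrm{Tr}([t]\varphi)=(\mathrm{Tr}(t)\,\mathrm{Tr}(\varphi)^{\mathtt a})^{\mathtt a},\qquad \mathrm{Tr}(\varphi?)=\mathrm{Tr}(\varphi),$$
and homomorphically elsewhere. Then $\varphi$ is valid on finite linear orders iff $\mathrm{Tr}(\varphi)=1$ is valid.

## 3 Axioms for REwLA and Its Extensions

### 3.1 Soundness and Completeness

The system $\mathrm{Ax}(S)$ is given in Fig. 1. The *mirror image* of an equation reverses all products and replaces $\mathtt a$ with $\mathtt r$.

| Name | Included | Axioms |
|---|---|---|
| (KA) | always | idempotent semiring laws; $\ x^+=xx^*$; $\ xy\le y\Rightarrow x^*y\le y$ |
| (A) | always | $x^{\mathtt a}x=0$; $\ (xy)^{\mathtt a}\le(xy^{\mathtt d})^{\mathtt a}$; $\ x^{\mathtt d}+x^{\mathtt a}=1$ |
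| (Grz) | $\mathsf R\notin S$ | $y^{\mathtt d}\le\big(x^*y^{\mathtt d}(x^*y^{\mathtt a}x^*y)^{\mathtt a}\big)^{\mathtt d}$ |
| (R) | $\mathsf R\in S$ | $x=x^=+x^<$; $\ (x^=)^{\mathtt d}=x^=$; $\ (x+y)^==x^=+y^=$; $\ (xy)^==x^=y^=$; $\ (x+y)^<=x^<+y^<$; $\ (x^<)^==0$; $\ 1^<=0$ |
| (Fin) | $\mathsf R\in S$ | $\big((x^<)^*(x^<)^{\mathtt a}\big)^{\mathtt d}=1$ |
| (B) | $\mathsf B\in S$ | the mirror images of (A) and of whichever of (Grz), (Fin) is included |
| (I) | $\mathsf I\in S$ | distributive lattice laws for $+$ and $\cap$ |

**Fig. 1.** The system $\mathrm{Ax}(S)$. Group (A) is from [7].

Call $S$ *tame* if $\mathsf I\notin S$ or $\mathsf R\in S$.

**Theorem 3.1 (Main theorem).** *Let $S\subseteq\{\mathsf B,\mathsf R,\mathsf I\}$.*

1. *If $S$ is tame, then an equation of REwLA($S$) is valid iff it is derivable in $\mathrm{Ax}(S)$.*
2. *Otherwise, no set of valid quasi-equations of REwLA($S$) in finitely many variables derives all its valid equations.*

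Soundness is routine. The law for $(xy)^=$ uses antisymmetry. For (Fin), move to the greatest point reachable by $(x^<)^*$. For (Grz), move to the greatest point in the domain of $y$ that is reachable by $x^*$.

The theorem has the following Hilbert-style form. By *the system PDL* we mean Segerberg's finitely many axiom schemes with modus ponens (MP) and necessitation (Nec). It derives every substitution instance of a PDL formula that holds on all relational structures [11].

**Theorem 3.2.**

1. *A formula of pure PDL is valid on finite linear orders iff it is derivable in the system PDL extended with*
$$[t^*]\big([t^*](\varphi\to[t^*]\varphi)\to\varphi\big)\to\varphi.\tag{Grz*}$$
2. *For tame $S$, a formula of PDL($S$) is valid iff it is derivable in the system PDL extended with the schemes $\langle l\rangle\varphi\leftrightarrow\langle r\rangle\varphi$, for the equations $l=r$ of $\mathrm{Ax}(S)$, and with the following rule.*

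   (Ext) *From $\langle t\rangle p\leftrightarrow\langle s\rangle p$, where $p$ occurs in neither $t$ nor $s$, infer $\chi\leftrightarrow\chi'$, where $\chi'$ is $\chi$ with an occurrence of $t$ replaced by $s$.*

The implication in (KA) cannot be traded for finitely many axioms. With intersection, neither can (Ext).

**Theorem 3.3.**

1. *No finite set of valid equations of REwLA($\{\mathsf B,\mathsf R,\mathsf I\}$) derives all the equations $a^+=(a^p)^*(a+\dots+a^p)$. Hence no REwLA($S$) has a finite equational basis.*
2. *If $\mathsf I\in S$, then no finite set of valid axiom schemes derives all valid formulas of PDL($S$) by (MP) and (Nec).*

### 3.2 Basic Facts

The following hold in every model of $\mathrm{Ax}(S)$.

**(K1)** Every equation between regular expressions that is true for languages holds. This is the completeness of left-handed Kleene algebra, due to Krob and Boffa; see [5] for a proof.

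**(K2)** If $x\le y$ and $yy\le y$, then $x^+\le y$. Indeed $xy\le y$, so $x^+=x^*x\le x^*y\le y$.

A *test* is an element $p$ with a complement $\bar p$, meaning $p+\bar p=1$ and $p\bar p=\bar pp=0$. Tests form a Boolean algebra under sum and product. We often use that $x\bar p=0$ iff $x=xp$.

**(D)** We have $xy=0$ iff $xy^{\mathtt d}=0$. The element $y^{\mathtt a}$ is a test with complement $y^{\mathtt d}$. A test $p$ satisfies $py=0$ iff $p\le y^{\mathtt a}$.

Indeed, (A) gives $1^{\mathtt a}=0$, $0^{\mathtt a}=1$, and $y=y^{\mathtt d}y$. If $xy=0$, then $1\le(xy^{\mathtt d})^{\mathtt a}$, so $xy^{\mathtt d}=0$. The converse follows from $y=y^{\mathtt d}y$. The remaining assertions follow from this equivalence and (A).

**(Inv)** If $k$ is a test and $kx=kxk$, then $kx^+=(kx)^+=kx^+k$.

Put $y=kx$ and $z=\bar kx$, so that $kz=yz=0$. Multiplying the regular identity $(y+z)^+=y^++y^*z(y+z)^*$ by $k$ gives $kx^+=y^+$. Also $y^+=y^*y=y^+k$.

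In the completeness proof for $\mathrm{Ax}(S)$, we use the implication in (KA) only through (K1) and (K2). Both are left-right symmetric, so every argument can be mirrored when $\mathsf B\in S$.

## 4 Reduction to Identity-Free Terms

In §§4–6, $S$ is tame. Put $\hat a=a^<$ if $\mathsf R\in S$, and $\hat a=a$ otherwise. *Guards* and *identity-free terms* are given by the following grammar, using only the operators of REwLA($S$):
$$\varphi::=0\mid1\mid a^=\mid\varphi+\psi\mid\varphi\psi\mid\bar\varphi\mid e^{\mathtt d}\mid e^\rho,$$
$$e,f::=0\mid\hat a\mid e+f\mid ef\mid e^+\mid e\cap f\mid\varphi e\mid e\varphi.$$
Here $\bar\varphi=\varphi^{\mathtt a}$. Guards denote tests. Subterms of an identity-free term are always taken outside its guards.

### 4.1 Normal Form

**Definition 4.1** (cf. [19, §5])**.** We associate a guard $t^\flat$ and an identity-free term $t^\sharp$ with each term $t$. For a variable, $(a^\flat,a^\sharp)$ is $(a^=,a^<)$ if $\mathsf R\in S$, and $(0,a)$ otherwise. Writing $(t^\flat,t^\sharp)=(p,e)$ and $(s^\flat,s^\sharp)=(q,f)$, the other clauses are
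$$\begin{aligned}
0&\mapsto(0,0),& 1&\mapsto(1,0),\\
t+s&\mapsto(p+q,\ e+f),& ts&\mapsto(pq,\ pf+eq+ef),\\
t^+&\mapsto(p,\ e^+),& t\cap s&\mapsto(pq,\ e\cap f),\\
t^{\mathtt a}&\mapsto(\bar p\,\overline{e^{\mathtt d}},\ 0),& t^{\mathtt r}&\mapsto(\bar p\,\overline{e^\rho},\ 0),\\
t^=&\mapsto(p,0),& t^<&\mapsto(0,e).
\end{aligned}$$

**Proposition 4.2.** $\mathrm{Ax}(S)$ *derives* $t=t^\flat+t^\sharp$.

*Proof.* By induction on $t$. Sums and products are immediate. Plus follows from (K2), and lookahead and lookbehind from (D) and its mirror image.

In the other cases, $\mathsf R\in S$. The set $\{x\mid x^==0\}$ contains $0$ and every $a^<$. It is closed downwards, under sums, and under multiplication by arbitrary elements. Hence $e^==0$ and $e^<=e$ for every identity-free $e$. For a test $p$ we have $p^<\le1^<=0$, and so $p^==p$. This proves the clauses for the restrictions.

Finally, $z=p\cap f$ satisfies $z^=\le f^==0$ and $z^<\le p^<=0$, so $z=0$. Likewise $e\cap q=0$. Since $p\cap q=pq$, the clause for $\cap$ follows by distributivity. ∎

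### 4.2 Graphs and Cuts

A *graph* is a finite directed acyclic multigraph. Its edges are labelled with variables, and each vertex carries a label that assigns truth values to the guards under consideration.

We write $u\xrightarrow{e}w$ for the relational meaning of $e$ in a graph, where $\hat a$ denotes the $a$-edges and guards are read from the labels. If $u\xrightarrow{e}w$, there is a non-empty path from $u$ to $w$. Whether $u\xrightarrow{e}w$ holds depends only on the *interval* $[u,w]$, the union of all such paths. A vertex $v\notin\{u,w\}$ *separates* $u$ from $w$ if it lies on all of them.

An *sp-graph* is built from single edges by series composition $G;H$ and parallel composition $G\parallel H$. Identified vertices must have equal labels. An sp-graph *satisfies* $e$ if $e$ relates its source to its target.

**Definition 4.3.** The *cuts* of an identity-free term are the following pairs, where $(e_1,e_2)$ and $(f_1,f_2)$ range over the cuts of $e$ and $f$. The terms $0$ and $\hat a$ have no cuts.

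| Term | Cuts |
|---|---|
| $e+f$ | $(e_1,e_2)$, $(f_1,f_2)$ |
| $\varphi e$ | $(\varphi e_1,e_2)$ |
| $e\varphi$ | $(e_1,e_2\varphi)$ |
| $e\cap f$ | $(e_1\cap f_1,\ e_2\cap f_2)$ |
| $ef$ | $(e,f)$, $(e_1,e_2f)$, $(ef_1,f_2)$ |
| $e^+$ | $(e^+,e^+)$ and the pairs in $\{e_1,e^+e_1\}\times\{e_2,e_2e^+\}$ |

**Lemma 4.4.**

1. *If $(c_1,c_2)$ is a cut of $c$, then $c_1c_2\le c$. This needs only the semiring and lattice laws, $x\le x^+$, and $x^+x^+\le x^+$.*
2. *If $u\xrightarrow{c}w$ and $v$ separates $u$ from $w$, then $u\xrightarrow{c_1}v\xrightarrow{c_2}w$ for some cut $(c_1,c_2)$ of $c$.*

*Proof.* Both parts are by induction on $c$. Only the product and plus cases of part 2 need comment. Take a witnessing chain $u=z_0,\dots,z_k=w$. If $v$ is some $z_i$, use the cut $(e,f)$ or $(e^+,e^+)$. Otherwise $v$ separates some $z_{i-1}$ from $z_i$, since paths avoiding $v$ could be concatenated. Apply the induction hypothesis to that step. ∎

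**Lemma 4.5.** *Every identity-free $e$ belongs to a finite set $\mathrm{cl}(e)$ that is closed under subterms and components of cuts, and that uses only the guards of $e$. Moreover, $\mathrm{cl}(t^\sharp)$ has at most $64^{|t|}$ elements.*

*Proof.* We define $\mathrm{cl}(e)$ together with subsets $P(e)$ and $Q(e)$, both containing $e$. For $e=0$ or $\hat a$, all three sets are $\{e\}$. Otherwise, $\mathrm{cl}(e)$ consists of $e$, the closures of its immediate subterms, and the last column below. Operations on sets are elementwise.

| $e$ | $P(e)$ | $Q(e)$ | Added to $\mathrm{cl}(e)$ |
|---|---|---|---|
| $f+g$ | $\{e\}\cup P(f)\cup P(g)$ | $\{e\}\cup Q(f)\cup Q(g)$ | nothing |
| $\varphi f$ | $\varphi P(f)$ | $\{e\}\cup Q(f)$ | $P(e)$ |
| $f\varphi$ | $\{e\}\cup P(f)$ | $Q(f)\varphi$ | $Q(e)$ |
| $f\cap g$ | $P(f)\sqcap P(g)$ | $Q(f)\sqcap Q(g)$ | $\mathrm{cl}(f)\sqcap\mathrm{cl}(g)$ |
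| $fg$ | $P(f)\cup fP(g)$ | $Q(f)g\cup Q(g)$ | $Q(f)P(g)$ |
| $f^+$ | $\{e\}\cup P(f)\cup eP(f)$ | $\{e\}\cup Q(f)\cup Q(f)e$ | $Q(f)P(e)\cup Q(e)P(f)$ |

Here $X\sqcap Y=\{x\cap y\mid x\in X,\ y\in Y\}$.

By induction and Def. 4.3, $P(e)$ is closed under left components of cuts, and $Q(e)$ under right components. Consider a product $xy$ in one of the displayed sets $Q(\cdot)P(\cdot)$. Each component of a cut of $xy$ is $x$, $y$, a component of a cut of $x$ or $y$, or again a member of that set. So closure of $\mathrm{cl}(e)$ follows by induction on the size of its members; the other rows are immediate.

Let $w(e)$ be the maximum of $|P(e)|$, $|Q(e)|$, and $|\mathrm{cl}(e)|^{1/2}$. The table gives
$$w(f+g)\le w(f)+w(g)+1,\qquad w(\varphi f),\,w(f\varphi)\le2w(f),$$
$$w(fg),\,w(f\cap g)\le2w(f)w(g),\qquad w(f^+)\le3w(f).$$
In particular $w(pf+eq+ef)\le8w(e)w(f)$. Hence $w(t^\sharp)\le8^{|t|}$. ∎

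## 5 Completeness with the Restrictions

Fix terms $t,s$, and let $V$ be their set of variables. Let $C$ consist of $0$ and the members of $\mathrm{cl}(u^\sharp)$ for all subterms $u$ of $t$ and $s$. Let $\Gamma$ consist of the following guards:

- $c^{\mathtt d}$ for $c\in C$;
- $c^\rho$ for $c\in C$, if $\mathsf B\in S$;
- $a^=$ for $a\in V$, if $\mathsf R\in S$.

Each $u^\flat$, and hence each guard in $C$, is a Boolean combination of members of $\Gamma$. A *type* is a subset of $\Gamma$, viewed as a truth assignment. From now on, each vertex $v$ is labelled with a type $\lambda(v)$.

Fix also a model $\mathcal A$ of $\mathrm{Ax}(S)$ with a valuation, and identify terms with their values. A type $\alpha$ denotes the test $\prod_{\gamma\in\alpha}\gamma\prod_{\gamma\in\Gamma\setminus\alpha}\bar\gamma$. These tests are pairwise disjoint and sum to $1$. An *atom* is a type with non-zero value. Put $A=\sum_{a\in V}\hat a$.

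### 5.1 Coherent Graphs

This subsection applies to every tame $S$. For types $\alpha,\beta$ and $c\in C$, call $(\alpha,c,\beta)$ *safe* if the first condition below holds and, when $\mathsf B\in S$, also the second.

- We have $c^{\mathtt d}\in\alpha$. If $(c,c_2)$ is a cut of $e\in C$ and $c_2^{\mathtt d}\in\beta$, then $e^{\mathtt d}\in\alpha$.
- We have $c^\rho\in\beta$. If $(c_1,c)$ is a cut of $e\in C$ and $c_1^\rho\in\alpha$, then $e^\rho\in\beta$.

By (D) and Lem. 4.4(1), the triple is safe whenever $\alpha c\beta\ne0$.

A graph is *coherent* if $(\lambda(u),c,\lambda(w))$ is safe whenever $c\in C$, $u\xrightarrow{c}w$, and no vertex separates $u$ from $w$. To *glue* two disjoint graphs is to identify one vertex of each, the two having the same type.

**Lemma 5.1.**

1. *Gluing preserves coherence.*
2. *In a coherent graph, $u\xrightarrow{c}w$ with $c\in C$ implies $c^{\mathtt d}\in\lambda(u)$. If $\mathsf B\in S$, it also implies $c^\rho\in\lambda(w)$.*

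*Proof.* For part 1, every non-empty interval either lies in one of the two graphs or has its ends separated by the common vertex.

For part 2, use induction on the size of $[u,w]$. If no vertex separates $u$ from $w$, the claim is part of safety. Otherwise, take the first separating vertex $v$ and a cut with $u\xrightarrow{c_1}v\xrightarrow{c_2}w$. Nothing separates $u$ from $v$, so $(\lambda(u),c_1,\lambda(v))$ is safe. By induction $c_2^{\mathtt d}\in\lambda(v)$, and hence $c^{\mathtt d}\in\lambda(u)$. The other assertion is the mirror image. ∎

A *step* is a triple $(\beta,a,\gamma)$ of two types and a variable $a\in V$ with $\beta\hat a\gamma\neq0$. We identify an edge with the triple formed by its label and end types. For a set $\Delta$ of steps, put $a_\Delta=\sum_{(\beta,a,\gamma)\in\Delta}\beta\hat a\gamma$. Let $e_\Delta$ be the value of $e$ when each $\hat a$ outside the guards is replaced with $a_\Delta$. If $\Delta$ contains all steps, then $e_\Delta=e$.

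**Lemma 5.2.** *Let $e,f\in C$, and suppose $\alpha e_\Delta\not\le f$. Then some coherent sp-graph with source type $\alpha$ and all edges in $\Delta$ satisfies $e$ but not $f$. If $\mathsf I\notin S$, it can be chosen to be a path, and every path of steps is coherent.*

*Proof.* **Case $\mathsf I\notin S$.** We use guarded strings, as in [16]. By (K1), every regular language over the alphabet of steps has a well-defined value in $\mathcal A$. If each of its words contains two consecutive steps whose types do not match, that value is $0$.

For $c\in C$, let $W(c)$ be the regular language of paths of steps that satisfy $c$. By induction on $c$, the value of $W(c)$ is $c$. Indeed, mismatched words contribute nothing to products and iterations, and a guard removes exactly the words whose relevant end type falsifies it. In the same way, $\alpha e_\Delta$ is the value of the set of paths in $W(e)$ that start at $\alpha$ and use only $\Delta$. By assumption, this set is not contained in $W(f)$.

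In a path of steps, the unseparated intervals are single edges. If an edge $(\beta,a,\gamma)$ satisfies $c$, then $0\neq\beta\hat a\gamma\le c$. So the path is coherent.

**Case $\mathsf I\in S$.** For an sp-graph $G$ with end types $\beta,\gamma$ that satisfies some member of $C$, define
$$M(G)=\beta\Big(\bigcap\{c\in C\mid G\text{ satisfies }c\}\Big)\gamma.$$
There are only finitely many such values. They play a role similar to that of the transformation monoid in [13]. Whenever the expressions are defined,
$$\beta\hat a\gamma\le M\big((\beta,a,\gamma)\big),\qquad M(G)M(H)\le M(G;H),\qquad M(G)\cap M(H)\le M(G\parallel H).\tag{1}$$

The middle inequality follows from Lem. 4.4. For the other two, let $z$ be the left side, and note that $z=\beta z\gamma$. We show $z\le c$ for every $c\in C$ satisfied by the graph on the right, by induction on $c$.

- Sums, intersections, guards, and a plus witnessed by one iteration follow from the induction hypothesis.
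- For a single edge, the only other possibility is $c=\hat a$.
- For $G\parallel H$, a variable is witnessed in $G$ or in $H$. So is a product or a plus with several iterations: its intermediate vertices are inner vertices on a common path, and thus lie in the same component.

This proves (1).

Let $X(c)$ be the sum of $M(G)$ over all coherent sp-graphs $G$ that have edges in $\Delta$ and satisfy $c$. We show $c_\Delta\le X(c)$ by induction on $c\in C$.

Series composition preserves coherence by Lem. 5.1. A single edge or a parallel composition of coherent graphs is coherent whenever its $M$-value is non-zero, because its only new interval is the whole graph. The elements $M(G)M(H)$ and $M(G)\cap M(H)$ vanish when the relevant end types differ. Thus (1) and distributivity give
$$a_\Delta\le X(\hat a),\qquad X(c)X(c')\le X(cc'),\qquad X(c)\cap X(c')\le X(c\cap c').$$
Sums and guards are immediate. For plus, we have $X(c)\le X(c^+)$ and $X(c^+)X(c^+)\le X(c^+)$, so (K2) applies.

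Hence $\alpha X(e)\not\le f$. Some summand $M(G)$ with source type $\alpha$ is therefore not below $f$, and this $G$ does not satisfy $f$. ∎

**Lemma 5.3.** *Let $k$ be a test with $k\hat a\le a_\Delta k$ for all $a\in V$. If $\alpha k\neq0$ and $c^{\mathtt d}\in\alpha$, then some coherent sp-graph with source type $\alpha$ and edges in $\Delta$ satisfies $c$. If $\mathsf I\notin S$, it can be chosen to be a path.*

*Proof.* We have $ke\le e_\Delta k$ for all $e\in C$, by induction on $e$. For plus, use (Inv). For intersection, $k(e\cap f)$ is below $e_\Delta\cap f_\Delta$ and vanishes when multiplied on the right by $\bar k$. The other cases are immediate.

Since $\alpha kc^{\mathtt d}=\alpha k\ne0$, fact (D) gives $\alpha kc\neq0$. Hence $\alpha c_\Delta\neq0$, and Lem. 5.2 applies with $f=0$. ∎

### 5.2 Ordering Atoms

For the rest of §5, assume $\mathsf R\in S$. A set $T$ of types is *forward founded* if it has an enumeration with the following property. For every $\alpha\in T$ and $c^{\mathtt d}\in\alpha$, some coherent sp-graph satisfying $c$ has source type $\alpha$ and has only earlier types at its other vertices.

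We call $T$ *founded* if it is forward founded and, when $\mathsf B\in S$, also satisfies the mirror condition. The two enumerations may differ.

**Lemma 5.4.** *The set of atoms is founded.*

*Proof.* Extend an enumeration of atoms with the required property as far as possible. Suppose that the set $H$ of remaining atoms is non-empty. Put $h=\sum H$, $x=A^+h$, and $k=x^{\mathtt a}$. Since $x^==0$, we have $x=x^<$.

Suppose $hk=0$. Then $x^+k=x^*A^+hk=0$, and so $hx^*x^{\mathtt a}=0$. By (D) and (Fin), $h=0$, a contradiction. Thus $\alpha k\ne0$ for some $\alpha\in H$.

From $kA^+h=0$ we obtain $k\hat ah=0$ and $k\hat aA^+h=0$. By (D), the latter gives $k\hat a\bar k=0$. Hence $k\hat a\le\hat a\bar hk=a_\Delta k$, where $\Delta$ is the set of steps ending outside $H$. By Lem. 5.3, $\alpha$ can be appended to the enumeration, a contradiction. The mirror condition is proved symmetrically. ∎

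### 5.3 Canonical Model

A graph is *forward saturated* if, whenever $c^{\mathtt d}\in\lambda(v)$, there is a $w$ with $v\xrightarrow{c}w$. It is *saturated* if, in addition, the mirror condition holds when $\mathsf B\in S$. A subgraph is *convex* if it contains every path between its vertices.

**Lemma 5.5.** *If $T$ is founded, then every coherent graph $G$ with types in $T$ is a convex subgraph of a coherent saturated graph.*

*Proof.* We first build, for each $\alpha\in T$, a *cone* $F_\alpha$: a coherent, forward saturated graph with types in $T$ and with a root of type $\alpha$ that has no incoming edge. Proceed along the enumeration. Glue the sources of the sp-graphs for all $c^{\mathtt d}\in\alpha$ to the root. To every other vertex $v$, glue the root of a copy of $F_{\lambda(v)}$.

Let $F$ be the disjoint union of the cones. If $\mathsf B\notin S$, put $W=F$.

If $\mathsf B\in S$, let $F'$ be the disjoint union of the mirror cones $F'_\alpha$. Attaching the two kinds of cones alternately need not terminate, so we share them. Number the vertices of $F\sqcup F'$ bijectively by elements $n(v)\in\mathbb Z_N$. The graph $W$ consists of copies $F'\times\{i\}$ and $F\times\{j\}$ for $i,j\in\mathbb Z_N$, with the following additional edges.

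- For $v\in F'$ and each $a$-edge from the root of $F_{\lambda(v)}$ to a vertex $w$, add $a$-edges from $(v,i)$ to $(w,i+n(v))$, for all $i$.
- For $v\in F$ and each $a$-edge from a vertex $u$ to the root of $F'_{\lambda(v)}$, add $a$-edges from $(u,j-n(v))$ to $(v,j)$, for all $j$.

Each vertex is saturated in one direction within its own copy. In the other direction, it is now the root of a copy of a cone. So $W$ is saturated.

All new edges lead from a copy of $F'$ to a copy of $F$. Hence $W$ is acyclic, and each path uses at most one new edge. The edges between $F'\times\{i\}$ and $F\times\{j\}$ all come from the single vertex $v$ with $n(v)=j-i$. Therefore every interval of $W$ is isomorphic to an interval of $F$, of $F'$, or of a gluing of one of these with a cone. By Lem. 5.1, $W$ is coherent.

In both cases, every type in $T$ occurs in $W$ at a copy of a root. Glue a fresh copy of $W$, at such a vertex, to each vertex of $G$. ∎

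A graph determines a valuation in some $\mathrm{Rel}(X)$. Let $X$ be its set of vertices, in a linear order extending the edges. Interpret $a$ by the $a$-edges together with the pairs $(v,v)$ such that $a^=\in\lambda(v)$.

**Lemma 5.6 (Truth lemma).** *Under the valuation of a coherent saturated graph, each subterm $u$ of $t$ or $s$ denotes*
$$\{(v,v)\mid\lambda(v)\models u^\flat\}\ \cup\ \{(v,w)\mid v\xrightarrow{u^\sharp}w\}.$$

*Proof.* By simultaneous induction, each $c\in C$ denotes $\xrightarrow{c}$, and each $\gamma\in\Gamma$ holds at $v$ iff $\gamma\in\lambda(v)$. For $c^{\mathtt d}$ and $c^\rho$, one direction is Lem. 5.1(2) and the other is saturation. The remaining cases are immediate. Now apply Prop. 4.2 and soundness. ∎

*Proof of Thm. 3.1(1) for $\mathsf R\in S$.* Suppose that $t\le s$ is not derivable, and choose $\mathcal A$ with $t\not\le s$. By Prop. 4.2, $t^\flat\not\le s^\flat$ or $t^\sharp\not\le s^\sharp$.

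In the first case, let $G$ be a single vertex whose type is an atom satisfying $t^\flat$ but not $s^\flat$. In the second case, Lem. 5.2 gives a coherent sp-graph $G$ over atoms that satisfies $t^\sharp$ but not $s^\sharp$.

Extend $G$ by Lems. 5.4 and 5.5. By convexity and Lem. 5.6, the pair of ends of $G$ belongs to $t$ but not to $s$. ∎

## 6 Completeness without the Restrictions

Let $S\subseteq\{\mathsf B\}$. Now $A$ need not be well-founded, so the cones must be allowed loops.

A *looped graph* is defined like a graph, except that it may have loops, though no other cycles, and all its edges must be steps. Lem. 5.1(2) holds for looped graphs. Indeed, without intersection, $u\xrightarrow{c}w$ is witnessed by a walk, and that walk unfolds into a coherent path by Lem. 5.2. Consequently Lem. 5.6 holds for saturated looped graphs, with $a$ interpreted by the $a$-edges.

The next lemma is an algebraic version of the maximal-point argument for Grzegorczyk's logic (see [9]).

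**Lemma 6.1.** *Every atom $\alpha$ has a cone: a forward saturated looped graph over atoms, with a root of type $\alpha$ that has no incoming edge.*

*Proof.* Suppose that the set $H$ of atoms without a cone is non-empty, and put $h=\sum H$.

Call a test $n$ *closed* if $nA=nAn$. Products of closed tests are closed, and every $(A^*y)^{\mathtt a}$ is closed by (D). By (Inv), a closed $n$ satisfies $nA^*=nA^*n$.

Among the closed tests with $nh\neq0$, choose $n$ meeting as few members of $H$ as possible. Choose $\alpha\in H$ with $n\alpha\ne0$. The closed test $n(A^*\alpha)^{\mathtt a}$ misses $\alpha$, so by minimality it misses $h$. Thus
$$nh\le(A^*\alpha)^{\mathtt d}.\tag{2}$$

Put $g=(A^*\bar\alpha A^*\alpha)^{\mathtt a}$ and $k=ng$, so that $k$ is closed. By (Grz), $\alpha\le(A^*\alpha g)^{\mathtt d}$. Since $n\alpha\ne0$, we obtain $0\ne nA^*\alpha g=nA^*n\alpha g$. Hence $\alpha k\neq0$.

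The definition of $g$ gives $k\bar\alpha A^*\alpha=0$. Therefore $k\bar\alpha a\alpha=0$ and, by (D) and (2), $k\bar\alpha h=0$. It follows that
$$ka=kak\alpha+kak\bar\alpha\le(\alpha a\alpha+a\bar h)k=a_\Delta k,$$
where $\Delta$ consists of the steps from $\alpha$ to $\alpha$ and the steps ending outside $H$.

For each $c^{\mathtt d}\in\alpha$, Lem. 5.3 gives a path satisfying $c$. Its types form an initial block of $\alpha$'s, followed by atoms outside $H$. Identify all the $\alpha$-vertices of these paths with one vertex $r'$, so that edges inside the blocks become loops. Glue cones to all the other vertices.

Finally, add a root $r$ of type $\alpha$, with a copy of each edge leaving $r'$. In particular, a loop at $r'$ yields an edge from $r$ to $r'$. The result is a cone for $\alpha$, a contradiction. ∎

*Proof of Thm. 3.1(1) for $\mathsf R\notin S$.* Choose $G$ as in §5.3. Apply the construction of Lem. 5.5 to the cones of Lem. 6.1 and, if $\mathsf B\in S$, their mirror versions. The result is a saturated looped graph.

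The copies of roots in $W$ lie on no cycle, not even a loop. Hence every walk between vertices of $G$ stays in $G$, and Lem. 5.6 again refutes $t\le s$. ∎

### From Equations to Hilbert Systems

*Proof of Thm. 3.2.* Soundness is routine. For completeness, write $t\sim s$ if $\langle t\rangle\varphi\leftrightarrow\langle s\rangle\varphi$ is derivable for every $\varphi$. The system PDL makes $\sim$ a congruence for the operators of REwLA. In part 2, (Ext) does the same for the other operators.

The quotient is a model of $\mathrm{Ax}(S)$. The equations in (KA) and (A) follow from the completeness of PDL. The implication in (KA) is PDL's derived induction rule, from $\langle x\rangle\psi\to\psi$ to $\langle x^*\rangle\psi\to\psi$, applied with $\psi=\langle y\rangle\varphi$.

In part 2, the remaining equations are axioms. In part 1, the inequality (Grz) amounts to
$$\psi\to\langle x^*\rangle\big(\psi\wedge\neg\langle x^*\rangle(\neg\psi\wedge\langle x^*\rangle\psi)\big),\qquad\text{where }\psi=\langle y\rangle\mathtt T.$$
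This is the contrapositive of (Grz*) for $\varphi=\neg\psi$.

Evaluate $a_p$ as $p?$, and each original term variable as itself. Then $\mathrm{Tr}(\varphi)\sim\varphi?$ by induction. If $\varphi$ is valid, Thm. 3.1 gives $\varphi?\sim1$, so $\varphi$ is derivable. ∎

## 7 On the Complexity

On unrestricted structures, PDL with intersection is 2ExpTime-complete [10,17]. The same bound holds on finite linear orders.

**Theorem 7.1.** *If $\mathsf I\in S$, then validity is 2ExpTime-complete, both for equations of REwLA($S$) and for formulas of PDL($S$).*

*Proof.* **Upper bound.** It suffices to decide $t\le s$ for $S=\{\mathsf B,\mathsf R,\mathsf I\}$. Safety, coherence, and foundedness are defined without reference to $\mathcal A$. By §5, $t\le s$ is invalid iff, for some founded set $T$, one of the following holds:

- a type in $T$ satisfies $t^\flat$ but not $s^\flat$;
- a coherent sp-graph over $T$ satisfies $t^\sharp$ but not $s^\sharp$.

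The *profile* of an sp-graph consists of its end types and the set of members of $C$ that it satisfies. The profile of $G;H$ is computed from those of $G$ and $H$ by Lem. 4.4. The profile of $G\parallel H$ is computed by the recursion used to prove (1). A series composition of coherent graphs is coherent, and coherence of a parallel composition of coherent graphs can be read from its profile. Conversely, the components of a coherent sp-graph are coherent. Hence a least fixed point computes the profiles of all coherent sp-graphs whose inner types lie in a given set.

To find the greatest founded set, start with all types as $T$. Build $T_1$ from the empty set by repeatedly adding any $\alpha\in T$ that has the witnesses required in §5.2 over the types already added. Build $T_2$ by the mirror procedure. Replace $T$ with $T_1\cap T_2$, and repeat until $T$ is stable. Every founded set survives, and the final set is founded.

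The total time is polynomial in $2^{|C|+|V|}$, which is doubly exponential by Lem. 4.5.

**Lower bound.** We use the counter comparison of Lange and Lutz [17]. Alternating exponential space equals 2ExpTime [3]. Consider an alternating machine that always halts, whose configurations are words of length $2^n$ with fixed end markers. Each non-halting configuration has two successors. An inner symbol of successor $i$ is a function $\delta_i$ of the three corresponding symbols of the configuration.

Let $a$ lead to the next cell, and let $b_i$ lead to successor $i$. A formula of polynomial size places the initial configuration at the current point, with counter $0$. It also asserts the following under $[(a+b_0+b_1)^*]$.

- Each point carries one symbol, one state, and a counter $p_1\dots p_n$. The two extreme counter values carry the end markers. A head symbol agrees with the state.
- A point has an $a$-successor iff its counter is not maximal. Each $a$-edge increments the counter and preserves the state.
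- Each $b_i$-edge leads from the maximal counter to $0$.
- No state is rejecting. At the maximal counter, a universal state requires both $b_0$ and $b_1$, and an existential state requires one of them.
- We have $\langle\gamma_1?\,a\,\gamma_2?\,a\rangle\gamma_3\to[E_i\,a]\,\delta_i(\gamma_1,\gamma_2,\gamma_3)$, where
$$E_i=\bigcap_{k\le n}\big(p_k?\,a^*b_ia^*\,p_k?+(\neg p_k)?\,a^*b_ia^*\,(\neg p_k)?\big).$$

An accepting computation tree gives a finite acyclic model. Conversely, choosing one successor for each requirement in a model traces an accepting computation tree. The translation $\mathrm{Tr}$ transfers the bound to equations. ∎

## 8 On Non-Finite Axiomatizability

### 8.1 Intersection without the Restrictions

*Proof of Thm. 3.1(2).* For each $n\ge3$, we construct an algebra $\mathcal A_n$ for REwLA($\{\mathsf B,\mathsf I\}$) with two properties. It violates a valid equation of REwLA($\{\mathsf I\}$), and any $n-2$ of its elements lie in a subalgebra that embeds in some $\mathrm{Rel}(X)$. By the second property, $\mathcal A_n$ satisfies all valid quasi-equations in $n-2$ variables. This proves the theorem.

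**The algebra.** Let $Y=\{o<m<z<y_0<\dots<y_n<\omega\}$. Divide it into the *sorts*
$$Y_1=\{o,m\},\qquad Y_2=\{z,y_0,\dots,y_n\},\qquad Y_3=\{\omega\}.$$
The elements of $\mathcal A_n$ are the pairs $(R,D)\in\mathrm{Rel}(Y)\times\mathrm{Rel}(\{1,2,3\})$ satisfying the following conditions.

- (a) If $R$ meets $Y_i\times Y_j$ and $(i,j)\ne(1,3)$, then $(i,j)\in D$. If $(i,i)\in D$, then $R$ is reflexive on $Y_i$. If $(1,2)\in D$, then $(o,z)\in R$.
- (b) If $R$ meets $\{m\}\times Y_2$, then it contains $\{o\}\times(Y_2\setminus\{y_0\})$. If $(m,\omega)\in R$, then $(o,\omega)\in R$.
- (c) If $(y_i,y_j)\in R$ and $i<j$, then $(z,y_l)\in R$ for all $l\ge1$, except possibly when $l=j=i+1$.
- (d) If $R$ meets $Y_2\times\{\omega\}$, then $(y_n,\omega)\in R$. If $(y_i,\omega)\in R$ and $i<n-1$, then $(z,\omega)\in R$.

The regular operators and $\cap$ act componentwise. The conditions are implications with one premise, so unions and intersections preserve them.

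For a product $RR'$, the cases in which the middle point shares a sort with an end follow from reflexivity and the same condition for a factor, apart from those listed below. The following covers all remaining cases.

- In (b), suppose $(m,\omega)$ arises through $Y_2$. Then $(o,y_n)\in R$ and $(y_n,\omega)\in R'$.
- In (c), suppose $(y_i,y_j)$ arises through $y_k$ with $i<k<j$. Then $R$ contains $(z,y_l)$ for all $l\geq1$ other than $k$, and $R'$ contains $(z,y_k)$. Both relations are reflexive on $Y_2$.
- In (d), suppose $(y_i,\omega)$ with $i<n-1$ arises through $y_k$ with $k>i$. Then $(z,y_n)\in R$ and $(y_n,\omega)\in R'$.

Closure under plus follows by finiteness.

Define $(R,D)^{\mathtt a}$ to be the identity, in both components, on those sorts where no pair of $R$ or $D$ starts. Define $(R,D)^{\mathtt r}$ in the same way, using the ends of pairs.

**A valid equation that fails.** Define terms
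$$c_0(w)=wu\cap b_0,\qquad c_j(w)=c_{j-1}(w)\,r_j\cap b_j\quad(1\le j\le n+1),$$
and put $q=c_{n+1}(x)^{\mathtt d}\,c_{n+1}(1)^{\mathtt a}$. The equation
$$(x^*q^{\mathtt a})^{\mathtt d}=1\tag{3}$$
is valid. Indeed, from any point, move to the greatest point $v$ reachable by $x^*$. Its only possible $x$-successor is $v$. So every $c_{n+1}(x)$-successor of $v$ is a $c_{n+1}(1)$-successor, and $q$ fails at $v$.

In $\mathcal A_n$, use the following valuation.

| Variable | $R$ | $D$ |
|---|---|---|
| $x$ | $\le$ on $Y_1$ | $\{(1,1)\}$ |
| $u$ | $\big(\{o\}\times(Y_2\setminus\{y_0\})\big)\cup\{(m,y_0)\}$ | $\{(1,2)\}$ |
| $b_j$, $0\le j\le n$ | $\{(o,z),(o,y_j)\}$ | $\{(1,2)\}$ |
| $r_j$, $1\le j\le n$ | $1_{Y_2}\cup\{(y_{j-1},y_j)\}\cup\{(z,y_l)\mid l\ge1,\ l\ne j\}$ | $\{(2,2)\}$ |
| $r_{n+1}$ | $\{(y_n,\omega)\}$ | $\{(2,3)\}$ |
| $b_{n+1}$ | $\{(o,\omega)\}$ | $\emptyset$ |

Then $c_j(x)=b_j$ for all $j$. On the other hand, $c_j(1)=(\{(o,z)\},\{(1,2)\})$ for $j\le n$, and $c_{n+1}(1)=0$. So $q$ is the identity on sort 1, and $x^*q^{\mathtt a}=q^{\mathtt a}$. Thus (3) fails.

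**Subalgebras.** For $1\le j<n$, let $\pi_j:Y\to Y$ send $m$ to $o$, send $y_0,\dots,y_{j-1}$ to $z$, and fix the other points. The elements $(R,D)$ with $\pi_j(R)\subseteq R$ form a subalgebra $\mathcal A_{n,j}$.

By (a)–(d), an element can lie outside $\mathcal A_{n,j}$ only if $(y_{j-1},y_j)\in R$ and $(z,y_j)\notin R$. By (c), this happens for at most one $j$. So any $n-2$ elements lie in a common $\mathcal A_{n,j}$.

**The embedding.** Put $K=\{z,y_j,\dots,y_n,\omega\}$, and let $K'$ be a disjoint copy of $K$ with the same sorts. Let $X$ consist of three *blocks* $Y\sqcup K'$, indexed by $\mathbb Z_3$. Within each block, define $\Phi(R,D)$ as
$$R\ \cup\ \{(v',w')\mid(v,w)\in R\cap K^2\}\ \cup\ \{(o,w'),(m,w')\mid w\in K,\ (o,w)\in R\}.$$
Between blocks, add the following pairs for each $k\in\mathbb Z_3$.

- If $(i,i+1)\in D$, add all pairs from sort $i$ in block $k$ to sort $i+1$ in block $k+1$.
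- If $(1,3)\in D$, add all pairs from sort 1 in block $k$ to sort 3 in blocks $k+1$ and $k+2$.

Order $X$ according to the order of $Y$, breaking ties arbitrarily. Then $\Phi$ is an injection into $\mathrm{Rel}(X)$ that preserves $0$, $1$, $+$, and $\cap$.

We check products on $\mathcal A_{n,j}$. A path advances by at most two blocks in total, so a path whose ends share a block stays in that block. Paths ending in its copy of $Y$ stay in that copy. Paths ending in $K'$ correspond, by (a), to paths in $\{o\}\cup K$. Since $\pi_j$ is a retraction onto $\{o\}\cup K$, restriction to this set commutes with products. This settles the pairs within a block.

Between blocks, (a) shows that each pair in $\Phi(R,D)\Phi(R',D')$ is accounted for by $DD'$. For the converse, compositions with a pair $(i,i)$ use reflexivity. If $(1,2)\in D$ and $(2,3)\in D'$, an advance by one block is witnessed by $z'$ in the starting block. An advance by two is witnessed by any point of sort 2 in the next block. So $\Phi$ preserves products, and hence plus.

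Finally, the domain and the range of $\Phi(R,D)$ are unions of whole sorts. For the pairs of sorts in $D$, this is clear. The only other possibility is that $R$ meets $Y_1\times Y_3$. Then $(o,\omega)\in R$ by (b), so each block contains $(o,\omega)$, $(o,\omega')$, and $(m,\omega')$. Hence $\Phi$ also preserves $\mathtt a$ and $\mathtt r$. ∎

### 8.2 Equational Bases

For a prime $p$, let $K_p$ consist of the subsets of $\mathbb Z_p$ and a new greatest element $\infty$. Sum and intersection are the lattice operations. The product of two sets is their sumset, $\emptyset$ annihilates, and $\infty$ absorbs every other factor. Put $x^+=x$ if $x\subseteq\{0\}$, and $x^+=\infty$ otherwise. We regard every residue as a member of $\infty$.

This is Conway's algebra [4], with intersection added. It has been used for unrestricted antidomain in [6,12]. Its trivial antidomain is incompatible with (Fin) when the non-zero residues are regarded as strict steps, so we use it only to define an invariant of derivations.

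**Lemma 8.1.** *Let $e,f$ be identity-free terms without guards, and suppose that every sp-graph satisfying $e$ satisfies $f$. If $p>|\mathrm{cl}(f)|+1$, then $e\le f$ holds in $K_p$ under every assignment $\nu$ to the symbols $\hat a$.*

*Proof.* Let $M(G)$ be the meet of $\nu(c)$ over the $c\in\mathrm{cl}(f)$ satisfied by $G$, where the empty meet is $\infty$. The inequalities (1) hold without the types, by the same proof. It suffices to show that, for every identity-free term $g$ without guards,
$$\nu(g)\le\sum\{M(G)\mid G\text{ satisfies }g\}.$$
Proceed by induction on $g$. By (1), the only case requiring an argument is $g^+$ with $\nu(g)\not\subseteq\{0\}$.

Take $d\in\nu(g)$ with $d\ne0$. An induction on $g$ gives an sp-graph $G$ satisfying $g$, with a *potential* in $\mathbb Z_p$ at each vertex. The potential rises by a member of $\nu(\hat a)$ along each $a$-edge, and by $d$ in total.

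Let $G^N$ be the series composition of $N$ copies of $G$. Its junctions have potentials $d,2d,\dots$. Whenever $u\xrightarrow{c}w$, the rise from $u$ to $w$ belongs to $\nu(c)$.

*Claim.* If $c\in\mathrm{cl}(f)$, $u\xrightarrow{c}w$, and at least $p|c|$ junctions separate $u$ from $w$, then $\nu(c)=\infty$.

Use induction on $c$. Variables cannot occur, and sums and intersections are immediate. In a product, one factor spans enough junctions, and the other has non-empty value.

Let $c=c_0^+$, and suppose $\nu(c_0)\subseteq\{0\}$. Then all vertices of the witnessing chain have the potential of $u$. For each $r\ne0$, some separating junction has potential $r$ above that of $u$. This junction separates the ends of one step of the chain. So $c_0$ has a cut $(c_1,c_2)$ with $r\in\nu(c_1)$ and $-r\in\nu(c_2)$. Since $\nu(c_1)\nu(c_2)\le\{0\}$, we obtain $\nu(c_1)=\{r\}$. Thus $|\mathrm{cl}(f)|\geq p-1$, a contradiction. This proves the claim.

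For large $N$, the graph $G^N$ satisfies $g^+$ and has $M(G^N)=\infty$. ∎

*Proof of Thm. 3.3(1).* Let $E$ be a finite set of valid equations. A *specialization* of $l=r$ is a pair $(l^\circ,r^\circ)$ obtained from $(l^\sharp,r^\sharp)$ by assigning truth values to the guards, simplifying them away, and replacing some symbols $\hat x$ with $0$. The equations in $E$ have finitely many specializations. Choose a prime $p$ large enough for Lem. 8.1 to apply to all of them, in both directions.

Suppose that a chain of rewriting steps by $E$ links $a^+$ to $(a^p)^*(a+\dots+a^p)$. We may assume that $a$ is its only variable.

Evaluate $a$ as $<$ on $\{1,\dots,n\}$. Colour each point $v$ by the set of subterms in the chain whose value contains $(v,v)$. Fix a colour $\kappa$ whose number of occurrences is unbounded as $n$ grows. For a subterm $t$ in the chain, let $\nu(t)$ be the value of $t^\sharp$ in $K_p$, where $\hat a$ is $\{1\}$ and a guard $u^\flat$ is true iff $u\in\kappa$. Induction on $t$ gives the following.

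$(\dagger)$ If $\nu(t)\ne\emptyset$, then there is an $N$ such that, for all $n$, $t$ relates any two $\kappa$-points $v<w$ with at least $N$ further $\kappa$-points between them.

Consider a step that rewrites $l\theta$ to $r\theta$. Specialize by making $u^\flat$ true iff $u\theta\in\kappa$, and by replacing $\hat x$ with $0$ when $\nu(x\theta)=\emptyset$. Then $\nu(l\theta)$ and $\nu(r\theta)$ are the values of $l^\circ$ and $r^\circ$ under $\hat x\mapsto\nu(x\theta)$.

We show that the same sp-graphs satisfy $l^\circ$ and $r^\circ$. Given an sp-graph, keep only the edges labelled by variables $x$ of $l=r$ with $\nu(x\theta)\neq\emptyset$. This affects neither term. By $(\dagger)$, the vertices can be placed at $\kappa$-points of some $\{1,\dots,n\}$ so that each $x$-edge lies in $(x\theta)^<$.

Apply §5 to the terms $l,r$ and to $\mathcal A=\mathrm{Rel}(\{1,\dots,n\})$, with the valuation $x\mapsto x\theta$. Label each vertex with the atom that contains it. The graph is then coherent, because $u\xrightarrow{c}w$ implies that $(u,w)$ lies in the value of $c$. On this graph, $l^\sharp$ and $r^\sharp$ have the same meaning as $l^\circ$ and $r^\circ$. By Lems. 5.4–5.6 and the validity of $l=r$, they agree on its ends.

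Lem. 8.1 now gives $\nu(l\theta)=\nu(r\theta)$. Rewriting by a valid equation also preserves membership in $\kappa$ for every surrounding subterm. By Def. 4.1, $\nu$ is therefore constant along the chain. But its values at the two ends are $\infty$ and $\mathbb Z_p$, a contradiction. ∎

### 8.3 Hilbert Systems with Intersection

*Proof of Thm. 3.3(2).* Take $n\geq2$ greater than the heights of all the axiom schemes. Let $f$ be the union-preserving map on subsets of $\{1,2,3\}$ with
$$f\{1\}=\{1,2\},\qquad f\{2\}=f\{3\}=\{1,2,3\}.$$
Note that $f^2$ sends every non-empty set to $\{1,2,3\}$.

Consider upper triangular matrices indexed by $0,\dots,n$. Their entries are Boolean, except that $x_{0j}\subseteq\{1,2,3\}$ for $j\ge1$. For $1\le j<n$, we require $x_{0j}$ to be empty or to contain $1$.

Sum and intersection are entrywise. In a product, $x_{0j}y_{jk}$ with $j\ge1$ is $f^{k-j}(x_{0j})$ if $y_{jk}=1$, and is empty otherwise. All other multiplications are by Boolean scalars. Plus is the sum of the positive powers. The matrices $x^{\mathtt a}$ and $x^{\mathtt r}$ are diagonal and mark the zero rows and zero columns of $x$. The restrictions are the diagonal and off-diagonal parts.

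This is a model of $\mathrm{Ax}(\{\mathsf B,\mathsf R,\mathsf I\})$. Groups (KA), (R), and (I) are immediate. The *support* of a matrix, its set of non-zero positions, commutes with every operator except $\cap$. This gives (A), (Fin), and (B). By Thm. 3.1, every valid formula has value $1$ in this algebra.

Write $x\approx_h y$ if $x$ and $y$ have the same support and $x_{0j}=y_{0j}$ for all $j>h$. For $h<n$, every operator maps $\approx_h$-related arguments to $\approx_{h+1}$-related results.

- For product and plus, a column $j\le h$ contributes to a column $k>h+1$ through $f^{k-j}$ with $k-j\geq2$. This contribution depends only on the support.
- For intersection, the supports determine the support of the result in the columns below $n$. In column $n$, the arguments agree.
- The other cases, including the formula constructors, are immediate.

Let $a$ be the successor relation on $1,\dots,n$. Let $b$, $c$, and $c'$ have only the following non-zero entries:
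$$b_{0j}=\{1,3\}\quad(1\le j<n),\qquad b_{0n}=\{3\},\qquad c_{01}=\{1,3\},\qquad c'_{01}=\{1\}.$$
Then $c\approx_1c'$. Give all other variables the value $0$. Define a *modified evaluation*, which is compositional except that the term $c+c$ receives the value $c'$.

The formulas of modified value $1$ are closed under (MP) and (Nec). They also include every instance $\chi\theta$ of an axiom scheme $\chi$. To see this, evaluate $\chi$ normally, giving each variable the modified value of its $\theta$-image. By induction, the value of each subexpression $E$ of height $h$ is $\approx_h$-related to the modified value of $E\theta$. The exceptional case $E\theta=c+c$ is covered by $c\approx_1c'$. So $\chi\theta$ has the same value as $\chi$, namely $1$.

Finally, put $t_1(x)=x$ and $t_{j+1}(x)=t_j(x)\,a\cap b$. For $j<n$, the only non-zero entry of $t_j(c)$ is $\{1,3\}$ at $(0,j)$, while that of $t_j(c')$ is $\{1\}$. Hence $t_n(c)\ne0$ and $t_n(c')=0$. The valid formula
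$$\langle t_n(c)\rangle\mathtt T\to\langle t_n(c+c)\rangle\mathtt T$$
therefore has modified value different from $1$, and is not derivable. ∎

### 8.4 Anchors

The *rightmost anchor* $\mathsf{end}$ is the constant denoting $\{(v,v)\}$, where $v$ is the greatest point.

**Proposition 8.2.** *If $\mathsf B\in S$, then no finite set of valid quasi-equations derives all valid equations of REwLA($S$) extended with $\mathsf{end}$.*

*Proof.* Put $z_0=\mathsf{end}\,y^{\mathtt d}$ and $z_{i+1}=((xz_i)^{\mathtt d}x)^\rho$. The equation $z_n\,\mathsf{end}\,y^{\mathtt a}=0$ is valid, since $z_0=0$ or $\mathsf{end}\,y^{\mathtt a}=0$.

Consider the zigzag poset with maximal points $v_0,\dots,v_n$, and with a point below $v_{i-1}$ and $v_i$ for each $1\le i\le n$. Take the algebra of all subsets of this order, and interpret $\mathsf{end}$ by *both* $v_0$ and $v_n$. The equation fails when $x$ is the strict order and $y=\{(v_0,v_0)\}$.

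It remains to show that each valid quasi-equation holds in this algebra for large $n$. Suppose it fails. By symmetry, assume its conclusion fails at a pair in the half containing $v_0$. Colour each $v_i$ by the set of subterms whose value contains $(v_i,v_i)$. For large $n$, there are equally coloured $v_i,v_j$ beyond that pair, with $i+2\le j<n$.

Delete everything beyond $v_j$, and identify $v_j$ with $v_i$. By induction, every subterm now denotes the image of its old value on the retained points. The only case needing comment is $t^{\mathtt r}$ at the merged point. If it held at $v_i$, then it also held at $v_j$, so no incoming pair belongs to $t$. If it failed at $v_i$, then its witness has been retained.

The new poset has a linear extension with $v_0$ last. The quasi-equation fails there, contradicting its validity. ∎

## 9 Conclusion and Future Work

We have determined which extensions of REwLA by lookbehind, intersection, and the restrictions have a finite quasi-equational axiomatization on finite linear orders (Thm. 3.1). This gives a complete system for pure PDL (Thm. 3.2) and an optimal decision procedure in the presence of intersection (Thm. 7.1). In the two negative cases, the valid equations remain decidable, and they are derivable once the restrictions are admitted in proofs.

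We have treated only the substitution-closed equivalence. We have also not determined the exact complexity of lookbehind without intersection. It is ExpTime-hard by [19] and lies in 2ExpTime by Thm. 7.1. For anchors, Prop. 8.2 leaves open the problem of finding a natural infinite axiomatization.

## References

1. Blackburn, P., Meyer-Viol, W.: Linguistics, logic and finite trees. Bulletin of the IGPL 2(1) (1994)
2. Brunet, P.: A complete axiomatisation of a fragment of language algebra. In: CSL (2020)
3. Chandra, A.K., Kozen, D., Stockmeyer, L.J.: Alternation. J. ACM 28(1) (1981)
4. Conway, J.H.: Regular Algebra and Finite Machines. Chapman and Hall (1971)
5. Das, A., Doumane, A., Pous, D.: Left-handed completeness for Kleene algebra, via cyclic proofs. In: LPAR (2018)
6. Desharnais, J., Möller, B., Struth, G.: Kleene algebra with domain. ACM Trans. Comput. Log. 7(4) (2006)
7. Desharnais, J., Struth, G.: Internal axioms for domain semirings. Sci. Comput. Program. 76(3) (2011)
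8. Doumane, A., Pous, D.: Completeness for identity-free Kleene lattices. In: CONCUR (2018)
9. Chagrov, A., Zakharyaschev, M.: Modal Logic. Oxford University Press (1997)
10. Göller, S., Lohrey, M., Lutz, C.: PDL with intersection and converse: satisfiability and infinite-state model checking. J. Symb. Log. 74(1) (2009)
11. Harel, D., Kozen, D., Tiuryn, J.: Dynamic Logic. MIT Press (2000)
12. Hollenberg, M.: Equational axioms of test algebra. In: CSL 1997 (1998)
13. Kappé, T.: An elementary proof of the FMP for Kleene algebra. arXiv:2212.10931
14. Kozen, D.: A completeness theorem for Kleene algebras and the algebra of regular events. Inf. Comput. 110(2) (1994)
15. Kozen, D., Parikh, R.: An elementary proof of the completeness of PDL. Theor. Comput. Sci. 14 (1981)
16. Kozen, D., Smith, F.: Kleene algebra with tests: completeness and decidability. In: CSL 1996 (1997)
17. Lange, M., Lutz, C.: 2-ExpTime lower bounds for propositional dynamic logics with intersection. J. Symb. Log. 70(4) (2005)
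18. Mamouras, K., Chattopadhyay, A.: Efficient matching of regular expressions with lookaround assertions. Proc. ACM Program. Lang. 8(POPL) (2024)
19. Nakamura, Y.: A complete propositional dynamic logic for regular expressions with lookahead. arXiv:2601.15214 (2026)
20. Sedlár, I.: Kleene algebra with dynamic tests: completeness and complexity. arXiv:2311.06937 (2023)
21. Varatalu, I.E., Veanes, M., Ernits, J.: RE#: high performance derivative-based regex matching with intersection, complement, and restricted lookarounds. Proc. ACM Program. Lang. 9(POPL) (2025)
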